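\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dom}{dom}

\title{A Linear-Time Algorithm for Minimum-Cost Tree Decompositions\\ of Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that, for an $n$-vertex graph of treewidth $k$, in time $2^{\OO(k^4\log k)}n$ finds a tree decomposition minimizing $\sum_B f(|B|)$, where $B$ ranges over the bags and $f$ is any positive function with $f(i+1)\ge 2f(i)$.
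The minimum is over all tree decompositions, of any width.
This settles the treecost problem of Bodlaender and Fomin [Discrete Appl.\ Math., 145 (2005)] on graphs of bounded treewidth, where polynomial time was known only for $k\le 2$.
The algorithm extends to junction trees of minimum total state space.
We also show that an optimal contraction order of a tensor network can be found in polynomial time whenever the network can be contracted in steps of bounded cost.
Both results rest on showing that minimizing the total cost never requires a single very expensive step.
\end{abstract}

\section{Introduction}
Dynamic programming over a tree decomposition builds one table for each bag.
The width of the decomposition measures the largest of these tables, but the running time depends on all of them.
If the table of a bag $B$ has $2^{|B|}$ entries, then the quantity to minimize is $\sum_B 2^{|B|}$.
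This has long been the usual objective in probabilistic inference, where it is called the total state space of a junction tree~\cite{Kjaerulff,LS,Wen}.

Bodlaender and Fomin~\cite{BF} made a systematic study of this objective.
They defined the \emph{$f$-cost} of a tree decomposition as $\sum_B f(|B|)$, and the \emph{treecost} of a graph as the minimum $f$-cost of its tree decompositions.
They called a positive function $f$ \emph{fast} if $f(i+1)\ge 2f(i)$ for all $i$.
For fast functions, they showed that some minimal triangulation attains the treecost, that computing it is NP-hard, and that it takes polynomial time on several graph classes, one of which is the graphs of treewidth at most two.
Table~\ref{tab:history} lists the known polynomial cases.

\begin{table}[!b]
\centering
\caption{Algorithms for finding a tree decomposition of minimum $f$-cost for a fast function $f$.}
\label{tab:history}
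\medskip
\small
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Input graphs & Minimum over & Time\\
\hline
\cite{BF} & cographs & all decompositions & polynomial\\
\cite{BF} & $n^{\OO(1)}$ minimal separators & all decompositions & polynomial\\
\cite{BF} & treewidth at most $2$ & all decompositions & polynomial\\
\cite{RMK} & treewidth at most $k$ & those of width at most $k$ & polynomial for fixed $k$\\
This paper & treewidth at most $k$ & all decompositions & $2^{\OO(k^4\log k)}n$\\
\hline
\end{tabular}
\end{table}

This leaves open the graphs of any larger constant treewidth, which are the very graphs on which tree decompositions are used.
To our knowledge, no polynomial-time algorithm has been given even for treewidth three.
A decomposition of minimum width can be found in linear time~\cite{Bodlaender}, and Ravid, Medini, and Kimelfeld~\cite{RMK} showed how to find a cheapest decomposition among those of a given constant width.
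Neither result determines the treecost, because one large bag can pay for itself by making many other bags smaller.

In this paper we solve the problem for every fixed treewidth.

\begin{theorem}\label{the:main}
There is an algorithm that, given a fast function $f$ and an $n$-vertex graph $G$ of treewidth $k$, in time $2^{\OO(k^4\log k)}n$ outputs a tree decomposition of $G$ of minimum $f$-cost.
\end{theorem}

The algorithm reads only the values $f(i)$ for $i=\OO(k)$.
We count an addition or a comparison of costs as one step.

In a probabilistic network each vertex $v$ has its own domain size $d(v)\ge 2$, and the \emph{total state space} of a tree decomposition is $\sum_B\prod_{v\in B}d(v)$.
Minimizing it is NP-hard~\cite{Wen}.
Our proof covers this setting too.

\begin{theorem}\label{the:weighted}
There is an algorithm that, given an $n$-vertex graph of treewidth $k$ whose domain sizes are at most $\delta$ and take $q$ different values, in time $2^{((k+2)\log\delta)^{\OO(q)}}n$ outputs a tree decomposition of minimum total state space.
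\end{theorem}

In particular, the problem is fixed-parameter tractable when parameterized by the least possible size of a largest table, since this parameter bounds $k$, $\delta$, and $q$.
Becker and Geiger~\cite{BG} gave a constant-factor approximation for the logarithm of this parameter.

The same gap between the largest step and the total cost appears in tensor network contraction.
The cost of the most expensive step is governed by treewidth~\cite{MS,OGorman}.
Minimizing the total number of multiplications is NP-hard~\cite{LSW}, and exact solvers use exponential search~\cite{PHV}.
Polynomial-time algorithms are known for chains, and for linear contraction orders of tree networks~\cite{SMM}.
We prove the following; the definitions are in Section~\ref{sec:tensor}.

\begin{theorem}\label{the:tensor}
There is an algorithm that, given a connected tensor network of size $N$, in time $N^{\OO(\log\tau)}$ outputs a contraction tree of minimum total cost.
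Here $\tau$ is the least possible cost of a most expensive step, and outer products are allowed.
\end{theorem}

We use two earlier techniques.
The operation of splitting a tree decomposition along a minimum separator, and the exchange argument of Lemma~\ref{lem:pull}, are weighted versions of those of Korhonen~\cite{Korhonen}, which build on a proof of Bellenbaum and Diestel~\cite{BD}.
There the operation is used to reduce the largest bag, and it may increase the total cost.
Our addition is a bound on this increase that does not depend on $n$.
Section~\ref{sec:cross} follows the scheme of the Dealternation Lemma of Boja\'nczyk and Pilipczuk~\cite{BP}, which is related to the typical sequences of Bodlaender and Kloks~\cite{BK}.
We give a version that preserves the cost, and not only the width.

\paragraph{Outline of the algorithm}
We first show that some decomposition of minimum cost has width at most $2k+\OO(\log k)$.
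A much larger bag can be removed by cutting the graph into three parts along a small separator, and giving each part its own copy of the decomposition.
The difficulty is that we save the cost of one bag while copying all the others.
We show that in a suitable optimal decomposition, only $\OO(k^2)$ nodes need more than one copy, and the extra cost at each of them is small.
The saving therefore outweighs the loss.

This bound already leads to a polynomial-time algorithm for fixed $k$.
For linear time, we view the optimal decomposition as a tree on the vertex set of $G$, and compare it with an auxiliary decomposition of width $k$.
By reordering paths of the tree, we ensure that only $\OO(k^3)$ of its edges cross any separator of the auxiliary decomposition.
Such a tree can then be found by dynamic programming, with labels that allow its validity and its cost to be checked locally.

Section~\ref{sec:preli} contains definitions and preliminary results.
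We bound the bags in Section~\ref{sec:bags} and the number of crossing edges in Section~\ref{sec:cross}, and give the algorithm in Section~\ref{sec:alg}.
Section~\ref{sec:tensor} treats tensor networks, and Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:preli}
\subsection{Notation}
Logarithms are in base 2, and parts of a partition may be empty.
For a vertex set $A$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$.
In a rooted tree, every node is its own ancestor and descendant.

Through Section~\ref{sec:alg}, $G$ is a non-empty graph in which each vertex $v$ has an integer $d(v)\ge 2$.
The \emph{weight} of a vertex set $A$ is $d(A)=\prod_{v\in A}d(v)$.
We fix a positive non-decreasing function $g$ on the positive integers with $g(2x)\ge 2g(x)$ for all $x$.
Hence for all integers $j\ge0$,
\begin{equation}\label{eq:fast}
2^jx\le y \quad\text{implies}\quad 2^jg(x)\le g(y).
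\end{equation}
Theorem~\ref{the:main} is the case where $d(v)=2$ for all $v$ and $g(x)=f(\lfloor\log x\rfloor)$.
Theorem~\ref{the:weighted} is the case $g(x)=x$.

\subsection{Tree decompositions}
A tree decomposition of $G$ is a tree $T$ with a bag $B_t\subseteq V(G)$ at each node $t$, such that each edge has both ends in some bag, and the nodes whose bags contain a given vertex form a non-empty subtree.
Its width is $\max_t|B_t|-1$, and the least possible width is the treewidth of $G$.
If $T$ is rooted, the \emph{home} of a vertex is the highest node whose bag contains it.

We define $\cost(T)=\sum_t g(d(B_t))$, and call $T$ \emph{optimal} if it has minimum cost.
We also define
\[
\tau=\min_T\max_t d(B_t) \qquad\text{and}\qquad K=\log\tau\ge 1 .
\]
A set of weight at most $\tau$ has at most $K$ elements.

A tree decomposition is \emph{reduced} if no bag is contained in the bag of another node.
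It is enough to check this for adjacent nodes.
Any decomposition can be made reduced by contracting edges, which only removes bags.
We say that $T'$ \emph{refines} $T$ if each bag of $T'$ is contained in a bag of $T$.
The next lemma is a form of the result of~\cite{BF} on minimal triangulations.

\begin{lemma}\label{lem:refine}
If $T'$ is reduced and refines $T$, then $\cost(T')\le\cost(T)$.
\end{lemma}
\begin{proof}
For a non-empty set $U$ of nodes of $T'$, let $B_U$ be the union of their bags.
We show by induction on $|U|$ that these bags together cost at most $g(d(B_U))$.
This is clear for $|U|=1$.
Otherwise, take an edge of $T'$ whose removal divides $U$ into non-empty sets $U_1$ and $U_2$.
As $T'$ is reduced, each bag on one side of this edge has a vertex that does not occur on the other side.
So $B_{U_1}$ and $B_{U_2}$ are proper subsets of $B_U$, each has weight at most $d(B_U)/2$, and the claim follows from~\eqref{eq:fast}.

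Now assign each node of $T'$ to a node of $T$ whose bag contains its bag, and apply the claim to each group.
\end{proof}

Restricting a decomposition to each component of $G$ and joining the resulting trees gives a refinement.
Therefore the components can be solved separately, and we assume that $G$ is connected.

\section{Bounding the bags of an optimal decomposition}\label{sec:bags}
In this section we prove the following.

\begin{theorem}\label{the:bags}
There is an optimal tree decomposition in which every bag has weight less than $144K^2\tau^2$.
In particular, for a fast function $f$, every graph of treewidth $k$ has a tree decomposition of minimum $f$-cost and width at most $2k+2\log(k+1)+9$.
\end{theorem}

The second statement follows from the first with $\tau=2^{k+1}$.

Let $T$ be an optimal decomposition in which as few pairs of vertices as possible share a bag.
It is reduced, because $g$ is positive.
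By Lemma~\ref{lem:refine}, every refinement of $T$ becomes optimal once it is made reduced.
Hence $T$ has the following property.
\begin{itemize}
\item[($*$)] If two vertices share a bag in $T$, then they share a bag in every tree decomposition of $G$ that refines $T$.
\end{itemize}
Let $W$ be a bag of $T$ of maximum weight, and root $T$ at its node $r$.

\subsection{Minimum splits}
A \emph{split} is a partition $(C_1,C_2,C_3,X)$ of $V(G)$ such that there are no edges between different sets $C_i$, and $d(W\cap C_i)\le d(W)^{1/2}$ for each $i$.

There is a split with $d(X)\le\tau$.
Indeed, give each $v\in W$ mass $\log d(v)$ and the other vertices mass zero.
By the usual centroid argument~\cite{RS}, a decomposition attaining $\tau$ has a bag $X$ such that each component of $G-X$ has at most half of the mass.
Start with these components as groups, and merge the two lightest groups as long as there are at least four.
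No group ever gets more than half of the mass.

We fix a split that minimizes $d(X)$, so $d(X)\le\tau$ and $|X|\le K$.
For a node $t$, let $X_t$ be the set of vertices of $X$ whose home is a strict descendant of $t$.
For $i\in\{1,2,3\}$ let
\[
B_t^i=(B_t\cap(C_i\cup X))\cup X_t .
\]

\begin{lemma}\label{lem:pull}
For all $t$ and $i$ we have $d(B_t^i)\le d(B_t)$.
\end{lemma}
\begin{proof}
By symmetry let $i=1$, and let $Y=B_t\cap(C_2\cup C_3)$.
We have to show that $d(X_t)\le d(Y)$.
Let $Z$ be the set of all vertices whose home is a strict descendant of $t$.
Then $Z$ is disjoint from $W$ and $B_t$, and $N(Z)\subseteq B_t$.
It follows that
\[
\big(C_1\cup Z,\ \ C_2\setminus(Y\cup Z),\ \ C_3\setminus(Y\cup Z),\ \ (X\setminus X_t)\cup Y\big)
\]
is a split.
The minimality of $d(X)$ gives the inequality.
\end{proof}

\begin{lemma}\label{lem:loss}
For every node $t$ we have $\sum_{i=1}^3 g(d(B_t^i))\le g(d(B_t))+3g(4\tau^2)$.
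\end{lemma}
\begin{proof}
Call an index $i$ large if $d(B_t\cap C_i)\ge4\tau$.
If $i$ is not large, then $d(B_t^i)\le 4\tau\, d(X)\le4\tau^2$.
So it suffices to show that the large indices contribute at most $g(d(B_t))$.
If there is only one, this is Lemma~\ref{lem:pull}.
If there are several, then each $B_t^i$ arises from $B_t$ by removing a set of weight at least $4\tau$ and adding a set of weight at most $\tau$.
Then $d(B_t^i)\le d(B_t)/4$, and we apply~\eqref{eq:fast}.
\end{proof}

\subsection{Counting mixed nodes}
A node $t\ne r$ is \emph{mixed} if it is the home of vertices from at least two of the sets $C_1,C_2,C_3$.
We will incur the loss of Lemma~\ref{lem:loss} only at mixed nodes, so the next lemma is the main step.

\begin{lemma}\label{lem:mixed}
There are at most $3K^2$ mixed nodes.
\end{lemma}
\begin{proof}
Call a node \emph{active} if it is an ancestor of the home of a vertex of $X$.
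We first show that if $t\ne r$ is not active, then $B_t\subseteq C_i\cup X$ for some $i$.
Replace the subtree rooted at $t$ by three copies, all attached to the parent of $t$, and intersect the bags of the $j$th copy with $C_j\cup X$.
Every vertex of $X$ that occurs in this subtree also occurs in the parent of $t$.
So the result is a tree decomposition of $G$, and it refines $T$.
As $T$ is reduced, $t$ is the home of some vertex $u$, and $u\in C_i$ for some $i$.
In the new decomposition $u$ shares bags only with vertices of $C_i\cup X$.
By ($*$), we get $B_t\subseteq C_i\cup X$.

In particular, mixed nodes are active.
At most $K$ nodes are homes of vertices of $X$.
Every leaf of the tree of active nodes is such a home, so at most $K$ nodes have two or more active children.
Let $t$ be a mixed node of neither kind.
It has exactly one active child $c$, and there is a vertex $z\in B_t\setminus B_c$.

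We claim that $z\in X$.
Suppose that $z\in C_i$.
As $t$ is mixed, it is the home of a vertex $u\in C_j$ with $j\ne i$.
No neighbor of $t$ has both $u$ and $z$ in its bag: the parent lacks $u$, the child $c$ lacks $z$, and the other children are not active.
Hence $B_t$ is the only bag containing both.
Replace $t$ by two adjacent nodes with bags $B_t\setminus\{u\}$ and $B_t\setminus\{z\}$.
Attach the neighbors of $t$ that lack $u$ to the first node, and the others to the second.
As $uz\notin E(G)$, this is a tree decomposition of $G$, and it contradicts ($*$).

Choose $x\in X$ whose home is a descendant of $c$.
Then $t$ is the last node containing $z$ on the path from $r$ to the home of $x$.
So the pair $(z,x)\in X^2$ determines $t$.
In total there are at most $2K+K^2\le3K^2$ mixed nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:bags}]
Suppose that $d(W)\ge144K^2\tau^2$.
For each $i$, the tree $T$ with the bags $B_t^i$ is a tree decomposition $T^i$ of $G[C_i\cup X]$ whose root bag contains $X$.
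Joining the three roots to a new node with bag $X$ gives a tree decomposition of $G$.

If a node $t$ with parent $p$ is not the home of a vertex of $C_i$, then $B_t^i\subseteq B_p^i$.
Contract all such nodes of $T^i$ into their parents, and call the resulting decomposition $T'$.
A node $t\ne r$ that is not mixed has at most one copy in $T'$.
By Lemma~\ref{lem:pull}, this copy costs no more than $t$.
By Lemmas~\ref{lem:loss} and~\ref{lem:mixed}, the copies of the mixed nodes increase the cost by at most $9K^2g(4\tau^2)$.

The three copies of $r$ and the new bag $X$ each have weight at most $d(W)^{1/2}\tau\le d(W)/8$.
Together they cost at most $g(d(W))/2$.
Thus
\[
\cost(T')\le\cost(T)-g(d(W))/2+9K^2g(4\tau^2).
\]
Choose $j$ with $18K^2<2^j\le36K^2$.
By~\eqref{eq:fast} we have $g(d(W))\ge2^jg(4\tau^2)$.
So $\cost(T')<\cost(T)$, a contradiction.
\end{proof}

\subsection{A lower bound}
The factor 2 in the width bound cannot be replaced by anything smaller than $3/2$.

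\begin{proposition}\label{pro:lower}
Let $f(i)=2^i$.
For every $a\ge1$ there is a graph of treewidth at most $2a+1$ all of whose tree decompositions of minimum $f$-cost have width at least $3a$.
\end{proposition}
\begin{proof}
Let $\ell>2^a+2a$, and let $P$ be the graph on $\{1,\dots,\ell\}$ in which two vertices are adjacent if they differ by at most $a$.
The sets $I_i=\{i,\dots,i+a\}$ for $1\le i\le \ell-a$ form a reduced decomposition of $P$.
They are cliques, so this decomposition refines every other decomposition of $P$.
Let $A$ and $A'$ be the first and the last $a$ vertices.
Obtain $G$ by adding a clique $M$ of size $a+1$ and joining it completely to $A\cup A'$.

The bags $M\cup I_i$ show that $G$ has treewidth at most $2a+1$.
The bags $A\cup I_i$, followed by $M\cup A\cup A'$, form a decomposition of cost at most $\ell\,2^{2a+1}+2^{3a+1}$.

Suppose that an optimal decomposition has width less than $3a$, and root it at a bag containing $M$.
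It is reduced, so each non-root leaf is the home of a vertex $v$ of $P$, and its bag contains all neighbors of $v$.
Suppose that $v\notin A\cup A'$.
Using steps of length $a$, the $2a$ neighbors of $v$ can be joined to $A\cup A'$ by disjoint paths in $P$.
After turning the leaf bag into a clique, these paths and $M$ give a $K_{3a+1}$ minor, which contradicts the width.
So $v\in A\cup A'$, and the leaf bag contains $M$.

Hence every bag contains $M$.
Deleting $M$ from the bags and applying Lemma~\ref{lem:refine} to $P$ shows that the cost is at least $(\ell-a)2^{2a+2}$.
By the choice of $\ell$, this exceeds the cost found above.
\end{proof}

\section{Reducing the number of crossing edges}\label{sec:cross}
From now on, let $k$ be the treewidth of $G$ and $\delta=\max_v d(v)$.
We have $\tau\le\delta^{k+1}$, so the bound of Theorem~\ref{the:bags} is at most
\[
\Lambda=144(k+1)^2\lceil\log\delta\rceil^2\delta^{2k+2}.
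\]
Let $\omega=\lfloor\log\Lambda\rfloor$, and let $q$ be the number of different values of $d$.
A vertex set of weight at most $\Lambda$ has at most $\omega$ elements, so its weight is one of at most $\rho=(\omega+1)^q$ numbers.
Finally, let
\[
m=(k+1)(k+3)(4\rho+2).
\]

\subsection{Elimination trees}
For a rooted tree $F$ on the vertex set $V(G)$, let $F_v$ be the set of descendants of $v$.
We call $F$ an \emph{elimination tree} if each edge of $G$ joins a vertex to one of its ancestors, and each $G[F_v]$ is connected.
The bags $\beta(v)=\{v\}\cup N(F_v)$ then make $F$ a tree decomposition in which the home of $v$ is $v$.
For a child $c$ of $v$ we have $N(F_c)\subseteq\beta(v)$.
We say that $v$ is \emph{free} if equality holds for some child, and call such a child a \emph{witness}.
The \emph{price} of $F$ is the sum of $g(d(\beta(v)))$ over the vertices $v$ that are not free.

We call $F$ \emph{good} if its price is at most the cost of an optimal tree decomposition, and $d(\beta(v))\le\Lambda$ for all $v$.

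\begin{lemma}\label{lem:good}
There is a good elimination tree.
\end{lemma}
\begin{proof}
Let $T$ be the decomposition of Theorem~\ref{the:bags}, with any root.
We build $F$ recursively, starting from $C=V(G)$.
Given a connected set $C$, take as its root a vertex $v\in C$ whose home in $T$ is highest, and recurse on the components of $G[C]-v$.

The nodes of $T$ whose bags meet $F_v$ form a subtree, whose top is the home of $v$.
A vertex $u\in N(F_v)$ occurs in this subtree.
It is also an ancestor of $v$ in $F$, so its home in $T$ is an ancestor of that of $v$.
Hence $u$ is in the bag at the home of $v$, and $F$ refines $T$.

Contract each free vertex into one of its witnesses.
The contracted groups are vertical paths, and the bag of a group is the bag of its lowest vertex.
We get a decomposition whose cost is the price of $F$.
By Lemma~\ref{lem:refine} it remains to show that it is reduced.

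Let $c$ be the top of a group $U$, let $v$ be the parent of $c$, and let $v_0$ be the lowest vertex in the group of $v$.
As $v_0\notin F_c$, the vertex $c$ is in the bag of $U$ but not in $\beta(v_0)$.
Suppose conversely that $\beta(v_0)$ is contained in the bag of $U$.
Then $v_0$ is an ancestor of $c$, so $v_0=v$.
Also $\beta(v)\subseteq\beta(c)\setminus\{c\}$, so $v_0$ is free.
This is impossible for the lowest vertex of a group.
\end{proof}

\subsection{One separation}
Let $(L,S,R)$ be a partition of $V(G)$ such that $|S|\le k+1$ and $G$ has no edge between $L$ and $R$.
We call $L$ and $R$ the \emph{sides}.
An edge of an elimination tree is \emph{crossing} if it has one end on each side.

\begin{lemma}\label{lem:one}
For every good elimination tree $F$ there is a good elimination tree $F'$ with at most $m$ crossing edges, such that $F'$ contains all non-crossing edges of $F$, and every vertex has the same degree in $F$ and $F'$.
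\end{lemma}
\begin{proof}
Call a vertex $v$ \emph{hot} if $F_v$ meets $S$, and \emph{cold} otherwise.
If $v$ is cold, then the connected set $F_v$ lies on one side.
The parent of $v$ has a neighbor in $F_v$, so it is not on the other side.
Therefore the lower end of each crossing edge is hot.

\emph{Chains.}
Mark the vertices of $S$, and the at most $|S|$ vertices with two or more hot children.
Every other hot vertex $v$ has exactly one hot child $c$, and $N(F_c)\cap S\subseteq N(F_v)\cap S$.
Mark $v$ also if this inclusion is strict.
In that case take $z\in S\cap N(F_v)\setminus N(F_c)$ and $x\in S\cap F_c$.
Then $v$ is the lowest ancestor $y$ of $x$ with $z\in N(F_y)$, so at most $|S|^2$ vertices are marked in this way.
In total, at most $(k+1)(k+3)$ vertices are marked.

The unmarked hot vertices form maximal vertical paths, which we call \emph{chains}.
The hot child of the lowest vertex of a chain is marked, so there are no more chains than marked vertices.
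A crossing edge either lies within a chain, or its lower end is a marked vertex or the top of a chain.
It thus suffices to reduce the number of crossing edges within each chain to $4\rho$.

\emph{Shuffles.}
Fix a chain, read from the bottom up, and let $c$ be the marked vertex below it.
The \emph{piece} of a chain vertex $v$ consists of $v$ and the descendants of its cold children.
It is connected and lies on the same side as $v$.
A \emph{shuffle} reorders the chain while keeping the relative order of the vertices on each side.
Cold children stay attached to their parents.

Every shuffle gives an elimination tree.
Indeed, $G$ has no edges between pieces on different sides, so its edges still join ancestors and descendants.
Also, each chain vertex has a neighbor in $F_c$ or in an earlier piece on its own side, so the sets of descendants stay connected.

Consider an initial segment of a shuffled chain.
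Let $A$ be the union of $F_c$ and the pieces of the segment that lie in $L$, and define $B$ in the same way for $R$.
As chain vertices are unmarked,
\[
N(A\cup B)=(N(A)\cap L)\ \cup\ (N(F_c)\cap S)\ \cup\ (N(B)\cap R).
\]
We call $d(N(A)\cap L)$ the \emph{load} of $L$, and $d(N(B)\cap R)$ the load of $R$.
The load of a side depends only on how many vertices of that side the segment contains.

Let $v\in L$ be a chain vertex, and let $a'$ and $a$ be the loads of $L$ just before and just after $v$.
These do not depend on the shuffle.
Let $b$ be the load of $R$ at $v$, and $s=d(N(F_c)\cap S)$.
Then $d(\beta(v))=d(v)\,a\,s\,b$.
The hot child of $v$ is a witness exactly when $d(v)\,a=a'$.
A cold child $c'$ is a witness exactly when $b=1$ and $d(N(F_{c'}))=d(v)\,a\,s$.
So both $d(\beta(v))$ and the contribution of $v$ to the price are non-decreasing functions of $b$.
The symmetric statement holds for $v\in R$.
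Vertices outside the chain keep their bags and their contributions.

\emph{Swaps.}
Divide the chain into \emph{runs}, the maximal intervals that lie on one side.
A run is \emph{inner} if it is neither the first nor the last.
It is \emph{falling}, \emph{level}, or \emph{rising} if the load of its own side at its end is smaller than, equal to, or larger than the load just before it.

Suppose that $U$ and $U'$ are consecutive inner runs, in this order, where $U$ is not falling and $U'$ is not rising.
Swap them.
The load of the opposite side does not increase at any chain vertex, so the tree stays good.
The number of runs decreases by two.
The swap replaces three crossing edges by three edges, and it preserves all degrees.

Repeat this as long as possible.
Afterwards, among the inner runs, a run that is not falling can be followed only by a rising run.
So the inner runs consist of falling runs, then at most one level run, and then rising runs.
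A load takes at most $\rho$ values, so each side has at most $\rho-1$ falling and $\rho-1$ rising inner runs.
Hence the chain has at most $4(\rho-1)+3<4\rho$ runs.
\end{proof}

\subsection{All separations}
We compute a nice tree decomposition $D$ of $G$ of width $k$ with $\OO((k+1)n)$ nodes.
This takes time $2^{\OO(k^3)}n$ by Bodlaender's algorithm~\cite{Bodlaender} and a standard transformation~\cite{Kloks}.
Here \emph{nice} means that $D$ is rooted, the root and the leaves have empty bags, and each non-leaf node has either one child, whose bag differs from its own in one vertex, or two children with the same bag as its own.

For a node $t$ of $D$, let $S_t$ be its bag and $V_t$ the union of the bags of its descendants.
Let $L_t=V_t\setminus S_t$ and $R_t=V(G)\setminus V_t$.

\begin{lemma}\label{lem:all}
There is a good elimination tree that has at most $m$ edges between $L_t$ and $R_t$ for every node $t$ of $D$.
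\end{lemma}
\begin{proof}
Start from the tree of Lemma~\ref{lem:good}, and apply Lemma~\ref{lem:one} to $(L_t,S_t,R_t)$ for all nodes $t$ in post-order.
We show that the step for $t$ does not increase the number of edges between $L_s$ and $R_s$ for an earlier node $s$.

If $s$ is a descendant of $t$, then $L_s\subseteq L_t$ and $R_t\subseteq R_s$.
Otherwise $s$ and $t$ are incomparable, and then $L_s\subseteq R_t$ and $L_t\subseteq R_s$.
The step deletes only edges between $L_t$ and $R_t$.
So in both cases, each deleted edge with an end in $L_s$ has its other end in $R_s$.
As degrees are preserved, the number of new edges with an end in $L_s$ is at most the number of these deleted edges.
\end{proof}

\section{Implementation in linear time}\label{sec:alg}
In this section we find an optimal decomposition by dynamic programming over $D$.
A bag of the decomposition we are looking for may contain vertices that the computation has not yet reached.
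We therefore describe bags by colors and domain sizes, without naming their vertices.

\subsection{Certificates}
A \emph{label} of a vertex $v$ consists of a color $\chi_v\in\{1,\dots,\omega\}$ and a partial function $\lambda_v$ from $\{1,\dots,\omega\}$ to $\{2,\dots,\delta\}$.
We require that $\lambda_v(\chi_v)=d(v)$, and that the product $\pi_v$ of the values $\lambda_v(i)$ is at most $\Lambda$.
The pairs $(v,i)$ with $i\in\dom\lambda_v$ are the \emph{slots} of $v$, and the slot $(v,\chi_v)$ is called an \emph{owner}.

\begin{definition}
A \emph{certificate} consists of a label for each vertex, a rooted forest on $V(G)$, and an orientation of the edges of $G$, such that the following hold.
\begin{enumerate}
\item\label{c:parent} If $v$ has parent $p$, then $\lambda_p(i)=\lambda_v(i)$ for each $i\in\dom\lambda_v\setminus\{\chi_v\}$. We \emph{link} the slots $(v,i)$ and $(p,i)$ for these $i$.
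\item\label{c:root} If $v$ is a root, then $\dom\lambda_v=\{\chi_v\}$.
\item\label{c:edge} If an edge of $G$ is oriented from $v$ to $u$, then $\chi_u\in\dom\lambda_v$. We link $(v,\chi_u)$ and $(u,\chi_u)$.
\item\label{c:owner} No component of the graph of links contains two owners.
\end{enumerate}
A vertex $v$ is \emph{exempt} if it has a child $c$ with $\dom\lambda_v=\dom\lambda_c\setminus\{\chi_c\}$.
The \emph{value} of the certificate is the sum of $g(\pi_v)$ over the vertices that are not exempt.
\end{definition}

\begin{lemma}\label{lem:sound}
A certificate can be turned in time $\omega^{\OO(1)}n$ into a tree decomposition of $G$ whose cost equals its value.
\end{lemma}
\begin{proof}
First consider only the links of condition~\ref{c:parent}.
Each of their components consists of the slots of one color $i$ on a subtree of the forest, and $\lambda_v(i)$ is constant on this subtree.
By conditions~\ref{c:parent} and~\ref{c:root}, the top slot is an owner and no other slot is.
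If the top slot is $(u,i)$, put $u$ into the bags of all nodes of this subtree.
Then each vertex occupies a subtree, and the bag of $v$ has weight $\pi_v$.

By condition~\ref{c:owner}, each link of condition~\ref{c:edge} has both ends in the same one of these components.
So if an edge is oriented from $v$ to $u$, then the bag of $v$ contains both $u$ and $v$.
Joining the roots by a path gives a tree decomposition.
The bag of an exempt vertex is contained in the bag of a child, and we contract the vertex into that child.
\end{proof}

\begin{lemma}\label{lem:complete}
Every good elimination tree $F$ is the forest of a certificate whose value is at most the price of $F$.
\end{lemma}
\begin{proof}
Every bag has at most $\omega$ vertices, and $\beta(v)\setminus\{v\}$ is contained in the bag of the parent of $v$.
So we can choose the colors $\chi_v$ from the root downwards such that the vertices of each bag have different colors.
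Let $\lambda_v(\chi_u)=d(u)$ for $u\in\beta(v)$, and orient each edge of $G$ towards the ancestor.
Each slot of $v$ now stands for a vertex of $\beta(v)$, and linked slots stand for the same vertex.
Thus the four conditions hold.
Free vertices are exempt, and $\pi_v=d(\beta(v))$.
\end{proof}

\subsection{Stored information}
A \emph{partial certificate} at a node $t$ of $D$ consists of labels for $V_t$, a rooted forest on $V_t$ with no edge inside $S_t$, an orientation of the edges of $G$ that have an end in $L_t$, and a list of at most $m$ vertices of $L_t$, called \emph{open}.
The other vertices of $L_t$ are \emph{closed}.
We require conditions~\ref{c:parent}--\ref{c:owner}, with condition~\ref{c:root} applied only to closed vertices.
Its value is the sum of $g(\pi_v)$ over the closed vertices that are not exempt.

The \emph{interface} consists of $S_t$ and the open vertices.
The \emph{state} of a partial certificate refers to open vertices only by their positions in the list.
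It records
\begin{itemize}
\item the label of each interface vertex, whether it has a parent, and whether it is exempt,
\item the partition of the interface by the components of the forest,
\item the partition of the slots of the interface by the components of the graph of links, and
\item for each class of the latter partition, a flag telling whether its component contains the owner slot of a closed vertex.
\end{itemize}
For each node and each state that we reach, we store the least value found, with pointers for recovering a partial certificate of that value.

\subsection{Transitions}
A leaf of $D$ has only the empty partial certificate.
At any other node $t$, a \emph{transition} starts from a partial certificate at each child.
If there are two children, their labels must agree on $S_t$.
Let $Z$ be the union of $S_t$ and the interfaces of the children, so $|Z|\le2m+k+2$.
We take the union of the partial certificates and do the following.
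\begin{enumerate}
\item If $t$ adds a vertex to the bag, choose its label.
\item If $t$ removes a vertex from the bag, orient the edges between this vertex and $S_t$.
\item Add any set of child--parent edges that have both ends in $Z$ and at least one end in $L_t$.
\item Choose the new list of at most $m$ open vertices from $Z\cap L_t$.
\end{enumerate}
The transition is \emph{valid} if the result is a partial certificate at $t$.

\begin{lemma}\label{lem:state}
The states at the children and the choices made in a transition determine whether it is valid, the resulting state, and the amount by which the new value exceeds the sum of the old values.
These can be computed in time polynomial in $m$, $\omega$, and $\log\delta$.
\end{lemma}
\begin{proof}
Vertices outside $Z$ receive no new forest edges or links.
Two children share only the vertices of $S_t$ and their slots, and they share no edges or links.

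Conditions~\ref{c:parent}--\ref{c:edge}, the uniqueness of parents, and exemption need to be checked only on $Z$, where the states give all the information required.
For connectivity, replace each class of each recorded partition by a star with a new center.
This preserves which vertices of $Z$, and which of their slots, are connected after the transition.
It also preserves whether the forest acquires a cycle.
The number of owners in a component of links is the number of flagged classes merged into it, plus the number of owner slots of vertices of $Z$ in it.
This decides condition~\ref{c:owner} and gives the new flags.

Finally, the value grows by $g(\pi_v)$ for each vertex $v\in Z$ that becomes closed and is not exempt.
\end{proof}

\subsection{The algorithm}
\begin{proof}[Proof of Theorems~\ref{the:main} and~\ref{the:weighted}]
We process $D$ from the leaves up, trying all states at the children and all transitions.
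By Lemma~\ref{lem:state} and induction, we obtain for each state the least value of a partial certificate with this state that can be built by valid transitions.
At the root, a partial certificate with no open vertices is a certificate.
We recover one of least value and apply Lemma~\ref{lem:sound}.

To see that the output is optimal, let $F$ be the tree of Lemma~\ref{lem:all}, and take its certificate from Lemma~\ref{lem:complete}.
For each node $t$, restrict this certificate to the labels on $V_t$ and to the edges of $F$ and $G$ that have both ends in $V_t$ and at least one end in $L_t$.
Declare a vertex of $L_t$ open if it is adjacent in $F$ to a vertex of $R_t$.
There are at most $m$ such vertices, so this is a partial certificate.

These restrictions arise from each other by transitions.
Indeed, a vertex that is closed at a child of $t$ already has all its edges of $F$ there, and it is closed at $t$ as well.
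So the new forest edges and the open vertices at $t$ lie within $Z$.
Hence the algorithm finds a value that is at most the price of $F$, which is at most the optimal cost.

There are at most $\omega\delta^\omega$ labels, and the vertices of $Z$ have $\OO(m\omega)$ slots.
So the number of states and transitions at each node is $2^{\OO(m\omega\log(m\omega\delta))}$.
We have $\omega=\OO((k+1)\log\delta)$ and $m=\OO((k+1)^2(\omega+1)^q)$, which gives the bound of Theorem~\ref{the:weighted}.
For Theorem~\ref{the:main} we have $\delta=2$ and $q=1$.
Then $\omega=\OO(k)$ and $m=\OO(k^3)$, and the total time is $2^{\OO(k^4\log k)}n$.
\end{proof}

\section{Contraction trees of tensor networks}\label{sec:tensor}
A \emph{tensor network} is a loopless multigraph $H$ in which each edge $e$ has an integer dimension $d(e)\ge2$.
We assume that $H$ is connected and has at least two vertices.
It may also have open edges, with only one end.
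We add a vertex $\infty$ as the other end of all open edges; if there are none, $\infty$ is isolated.
For an edge set $E$ let $d(E)=\prod_{e\in E}d(e)$, and for a vertex set $Y$ let $\partial Y$ be the set of edges with exactly one end in $Y$.

A \emph{contraction tree} is a tree with leaf set $V(H)\cup\{\infty\}$ whose internal nodes have degree three.
An internal node $t$ divides the leaves into three parts.
Let $W_t$ be the set of edges whose ends lie in different parts.
The cost of $t$ is $d(W_t)$, and the cost of the tree is the sum of the costs of its internal nodes.
When the tree is rooted at $\infty$, each internal node is a contraction of two tensors, and $d(W_t)$ is the number of multiplications in its direct evaluation.
In this section, $\tau$ is the minimum of $\max_t d(W_t)$ over all contraction trees.

\begin{lemma}\label{lem:tensor}
In a contraction tree of minimum cost, every node costs less than $512\tau^3$.
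\end{lemma}
\begin{proof}
Suppose that such a tree $T$ has a node $r$ with $d(W)\ge512\tau^3$, where $W=W_r$.
Root $T$ at $r$, and let $Y_t$ be the set of leaves that are descendants of $t$.

\emph{Choosing a cut.}
Consider a partition $(A,B)$ of the leaves and an edge set $X\supseteq\partial A$.
Let $E_A$ and $E_B$ be the sets of edges outside $X$ that lie within $A$ and within $B$.
Call $(A,B,X)$ \emph{balanced} if both $d(W\cap E_A)$ and $d(W\cap E_B)$ are at most $d(W)^{2/3}$.

There is a balanced triple with $d(X)\le\tau$.
To see this, let each $e\in W$ give mass $\frac12\log d(e)$ to each of its ends, and take a contraction tree attaining $\tau$.
If some leaf has more than a third of the mass, let $A$ consist of this leaf.
Otherwise some edge of the tree has at most two thirds of the mass on each side, and we let it define $(A,B)$.
In both cases $X=\partial A$ works.

Fix a balanced triple that minimizes $d(X)$.
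Since $d(W)^{2/3}\tau<d(W)$, both $E_A$ and $E_B$ are non-empty, so both $A$ and $B$ meet $V(H)$.
For $t\ne r$, let $X_t$ be the set of edges of $X$ with both ends in $Y_t$.
No edge of $W$ has both ends in $Y_t$, and therefore
\[
\big(A\cup Y_t,\ \ B\setminus Y_t,\ \ (X\setminus X_t)\cup(\partial Y_t\cap E_B)\big)
\]
is also balanced.
By minimality and symmetry,
\begin{equation}\label{eq:tensor}
d(X_t)\le d(\partial Y_t\cap E_B)\qquad\text{and}\qquad d(X_t)\le d(\partial Y_t\cap E_A).
\end{equation}

\emph{The new tree.}
Take a copy of the union of the paths from $r$ to $A$, and a copy of the union of the paths from $r$ to $B$.
Join the two copies of $r$ by an edge.
Replace each copy of $r$ that has degree four by two nodes of degree three, and suppress all nodes of degree two.
This is a contraction tree.
At most four of its nodes come from $r$.
The edge set of each of them is contained in $(W\cap E_A)\cup X$ or in $(W\cap E_B)\cup X$, so each costs at most $d(W)^{2/3}\tau\le d(W)/8$.
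We thus save at least $d(W)/2\ge256\tau^3$ at $r$.

Let $t\ne r$ be an internal node with children $c$ and $c'$.
Its copy $t_A$ survives exactly when both $Y_c$ and $Y_{c'}$ meet $A$.
The edge set of $t_A$ is then contained in $(W_t\setminus E_B)\cup X_c\cup X_{c'}$, so its cost is at most
\begin{equation}\label{eq:copy}
d(W_t)\cdot\frac{d(X_c\cup X_{c'})}{d(W_t\cap E_B)} .
\end{equation}
We have $X_c\cup X_{c'}\subseteq X_t$ and $\partial Y_t\subseteq W_t$, so by~\eqref{eq:tensor} this is at most $d(W_t)$.
The same holds for $t_B$.
It remains to consider the nodes $t$ for which both copies survive.
Call a node $s$ \emph{active} if $Y_s$ contains $\infty$ or an end of an edge of $X$.

Suppose first that a child of $t$, say $c'$, is not active, so $X_{c'}=\emptyset$.
The set $Y_{c'}\cap B$ is a non-empty proper subset of $V(H)$, so some edge $e$ leaves it.
This edge is not in $X$, and hence $e\in\partial Y_{c'}\cap E_B\subseteq W_t\cap E_B$.
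It belongs to only one of $\partial Y_c$ and $\partial Y_t$.
Applying~\eqref{eq:tensor} to the other one gives $d(X_c)\le d(W_t\cap E_B)/2$.
By~\eqref{eq:copy}, the copy $t_A$ costs at most $d(W_t)/2$.
By symmetry so does $t_B$, and nothing is lost at $t$.

At most $2|X|\le2\log\tau$ nodes have two active children.
Suppose that a copy of such a node, say $t_A$, costs more than $d(W_t)/2$.
Then~\eqref{eq:copy} gives $d(W_t\cap E_B)<2\tau$.
The edge set of $t_B$ is contained in $(W_t\cap E_B)\cup X$, so $t_B$ costs less than $2\tau^2$.
The total loss is therefore at most $4\tau^2\log\tau<256\tau^3$.
The new tree is cheaper than $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:tensor}]
Let $\mathcal{Y}_\ell$ be the family of non-empty sets $Y\subseteq V(H)$ with $|\partial Y|\le\ell$.
As $H$ is connected, the edges between $Y$ and $V(H)\setminus Y$ determine this bipartition.
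So $\mathcal{Y}_\ell$ can be listed in time $N^{\OO(\ell)}$.
For $Y\in\mathcal{Y}_\ell$, in order of size, let $\mu(Y)=0$ if $|Y|=1$, and otherwise
\[
\mu(Y)=\min\big(\mu(Y_1)+\mu(Y_2)+d(\partial Y_1\cup\partial Y_2)\big),
\]
where the minimum is over the partitions of $Y$ into $Y_1,Y_2\in\mathcal{Y}_\ell$.
Undefined values are infinite.
Then $\mu(V(H))$ is the least cost of a contraction tree, rooted at $\infty$, in which the leaf sets of all proper rooted subtrees belong to $\mathcal{Y}_\ell$.
This includes every tree whose nodes all cost at most $2^\ell$.

We first run the recurrence with the sum replaced by a maximum, for $\ell=1,2,\dots$, until the result is at most $2^\ell$.
This first happens at $\ell_0=\lceil\log\tau\rceil$.
We then run the recurrence as stated with $\ell=3\ell_0+9$.
By Lemma~\ref{lem:tensor}, it finds a contraction tree of minimum cost.
\end{proof}

\section{Conclusion}\label{sec:conc}
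We showed that, for every fast function, a tree decomposition of minimum cost can be found in linear time on graphs of bounded treewidth.
The same holds for junction trees of minimum total state space when the domain sizes are bounded.

Several questions remain.
The width needed for minimum cost lies, in the worst case, between $\frac32k-\OO(1)$ and $2k+\OO(\log k)$, and we do not know the right constant.
Our running time is far from practical, and we ask whether $2^{\OO(k)}n^{\OO(1)}$ is possible.
For $f(i)=2^i$, this would mean that an optimal decomposition can be found in time polynomial in its own cost.
Finally, the degree of the polynomial in Theorem~\ref{the:tensor} depends on $\tau$, and we leave open whether that problem is fixed-parameter tractable.

\end{document}
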